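\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\begin{document}

\title{On the solution map of the inviscid SQG equations in Sobolev spaces of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the generalized SQG equations with parameter $0<\beta<2$, where $\beta=1$ is SQG. We prove that the map $\theta(0)\mapsto\theta(T)$ is nowhere locally uniformly continuous in $H^s(\R^2)$ for every real $s$, even when restricted to smooth data. For $s\neq 1+\beta$ we find all its H\"older exponents as a map into weaker Sobolev spaces. For $\beta>1$ the Lagrangian solution map turns out to be nowhere locally uniformly continuous as well.
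\end{abstract}

\section{Introduction}\label{section_introduction}

Fix $0<\beta<2$ and consider, for a scalar function $\theta(t,x)$ on the plane, the Cauchy problem
\begin{equation}\label{sqg}
\partial_t\theta+(u\cdot\nabla)\theta=0,\quad u=\nabla^\perp\Lambda^{\beta-2}\theta,\quad \theta(0)=\theta_0,
\end{equation}
with $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Lambda=(-\Delta)^{1/2}$. The case $\beta=1$ is the inviscid SQG equation. At the endpoint $\beta=0$ one finds the Euler equation, and at $\beta=2$ the nonlinearity vanishes. The problem is locally well-posed in $H^s=H^s(\R^2)$ for $s>1+\beta$ -- see \cite{cccgw,chae_wu,hkz} and Section \ref{section_lwp}.

We write $\|\cdot\|_s$ for the norm of $H^s$ and $H^\infty=\bigcap_sH^s$. Let $T>0$. For $s>1+\beta$ let $U_T$ consist of the data in $H^s$ whose lifespan exceeds $T$. For $s\leq1+\beta$ let $U_T$ consist of the data in $H^\infty$ whose lifespan exceeds $T$. In both cases $U_T$ carries the metric of $H^s$, and $\Phi_T(\theta_0)=\theta(T)$. The main result is

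\begin{Th}\label{nonuniform}
Let $0<\beta<2$, $s\in\R$ and $T>0$. Then $\Phi_T:U_T\to H^s$ is nowhere locally uniformly continuous. More precisely, every ball of $U_T$ contains sequences $a_n,b_n\in H^\infty$ with
\[
\lim_{n\to\infty}\|a_n-b_n\|_q=0\quad\forall q\in\R,\qquad \liminf_{n\to\infty}\|\Phi_T(a_n)-\Phi_T(b_n)\|_s>0.
\]
\end{Th}

The next theorem describes what is gained by measuring the solutions in a weaker norm.

\begin{Th}\label{holder}
Let $s'\leq s$ and $0<\alpha\leq1$, and regard $\Phi_T$ as a map $U_T\to H^{s'}$.
\begin{itemize}
\item[(i)] If $s>1+\beta$ and $\alpha\leq s-s'$, it is locally $\alpha$-H\"older continuous.
\item[(ii)] If $s<1+\beta$ or $\alpha>s-s'$, it is nowhere locally $\alpha$-H\"older continuous.
\end{itemize}
\end{Th}

Part (i) is a routine energy estimate, included to show that (ii) is sharp. The one case which we do not decide is $s=1+\beta$, $\alpha\leq s-s'$.

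Finally let $\varphi$ be the flow of $u$, so that $\partial_t\varphi=u\circ\varphi$ and $\varphi(0)=\id$. For SQG and $s>2$ the map $\theta_0\mapsto\varphi(T)-\id\in H^s$ is real analytic \cite{inci_sqg}. This breaks down as soon as $\beta>1$.

\begin{Th}\label{lagrangian}
Let $1<\beta<2$ and $s>1+\beta$. Then
\[
E_T:U_T\to H^{s+1-\beta}(\R^2;\R^2),\quad\theta_0\mapsto\varphi(T)-\id
\]
is nowhere locally uniformly continuous.
\end{Th}

Nowhere uniform continuity of $\Phi_T$ was proved by Inci \cite{inci_sqg} for $\beta=1$, $s>2$. After the work \cite{mv} on small $\beta$, Misio{\l}ek, Vu and Yoneda \cite{mvy} extended it to $0\leq\beta\leq1$, $s>2$. Theorem \ref{nonuniform} removes the restrictions $s>2$ and $\beta\leq1$. The proofs in \cite{inci_sqg,mvy} rest on the smoothness of the Lagrangian map, which by Theorem \ref{lagrangian} is not available for $\beta>1$. For the Euler equation see Himonas and Misio{\l}ek \cite{hm}, Inci \cite{inci_euler}, and Bourgain and Li \cite{bl}, who reach velocities in $H^s$, $s\geq0$. For various $0<s\leq1+\beta$ there are also examples of norm inflation and loss of regularity for \eqref{sqg} -- see \cite{cmz,jk,clm,cmx}. Theorem \ref{nonuniform} holds near every datum, and it includes negative $s$ as well as $L^2$, where the norm is conserved.

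For $s\geq1+\beta$ the idea is to use the homogeneity of the equation,
\begin{equation}\label{homogeneity}
\Phi_T((1+\varepsilon)a)=(1+\varepsilon)\Phi_{(1+\varepsilon)T}(a).
\end{equation}
It turns a small change of the datum into a small change of the time. We insert a wave of frequency $\lambda$ at time $T$, solve backwards, and have to follow the wave accurately only for a time $1/\lambda$. Comparing solutions related by a symmetry is a classical device, see e.g.\ \cite{kpv}.

For $s<1+\beta$ we add to the datum a concentrated copy of an unstable vortex, placed far away. Supercritical scaling is used here in the spirit of \cite{cct}. For $\beta\leq1$ unstable vortices were constructed by Castro, Faraco, Mengual and Solera \cite{cfms} by smoothing piecewise constant ones. We take over this ansatz, with a perturbation argument which works for all $\beta<2$. The passage to nonlinear instability follows Grenier \cite{grenier}. Theorem \ref{lagrangian} comes from the dispersion of the linearized equation, which was used for other ill-posedness results in \cite{cmz_gsqg,cjo}.

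\section{Bilinear formulation}\label{section_formulation}

We introduce
\[
\V f=\nabla^\perp\Lambda^{\beta-2}f,\quad Q(f,g)=\V f\cdot\nabla g,\quad L_fw=Q(f,w)+Q(w,f),
\]
so that \eqref{sqg} becomes $\partial_t\theta+Q(\theta,\theta)=0$. Radial functions are stationary solutions. If $\theta$ is a solution, then so are its translates and
\begin{equation}\label{scaling}
\gamma\lambda^{-\beta}\theta(\gamma t,\lambda x),\quad\gamma\in\R,\ \lambda>0.
\end{equation}
A solution is called smooth if it is $C^1$ in time with values in every $H^q$.

We use the unitary Fourier transform, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and
\[
[f]_p=\int|\xi|^p|\hat f(\xi)|\,d\xi,\qquad N_{\lambda,k}(f)=\|f\|_0+\lambda^{-k}\|f\|_k,
\]
where $\lambda\geq1$ and $k>1+\beta$. Clearly $\|\V f\|_{L^\infty}\leq[f]_{\beta-1}$ and $\|\nabla\V f\|_{L^\infty}\leq[f]_\beta$. Cauchy--Schwarz on $|\xi|\leq\lambda$ and on $|\xi|>\lambda$, and interpolation, give for $0\leq q\leq k$
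\begin{equation}\label{bernstein}
\lambda^{-\beta}[f]_{\beta-1}+\lambda^{-1-\beta}[f]_\beta+\lambda^{-q}\|f\|_q\leq CN_{\lambda,k}(f).
\end{equation}
The following estimates rely on the cancellation found in \cite{cccgw}.

\begin{Prop}\label{prop_energy}
Let $s>1+\beta$. For real $f,w\in H^\infty$ we have
\begin{align}
\|Q(f,w)\|_{s-1}&\leq C\|f\|_s\|w\|_s,\label{e1}\\
|\langle Q(w,w),w\rangle_{H^q}|&\leq C_q[w]_\beta\|w\|_q^2,\qquad q\geq0,\label{e2}\\
|\langle L_fw,w\rangle_{H^q}|&\leq C\|f\|_s\|w\|_q^2,\qquad 0\leq q\leq s-1,\label{e3}\\
|\langle L_fw,w\rangle_{L^2}|&\leq C([f]_\beta+\|f\|_{1+\beta})\|w\|_0^2.\label{e4}
\end{align}
By density \eqref{e1} and \eqref{e3} extend to $f,w\in H^s$.
\end{Prop}

We postpone the proof to Appendix \ref{section_appendix}.

\section{Local well-posedness and stability}\label{section_lwp}

Let $s>1+\beta$ in this section. By \eqref{e1} a solution which is continuous with values in $H^s$ is $C^1$ with values in $H^{s-1}$. The difference $w$ of two such solutions $\theta,\tilde\theta$ satisfies
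\begin{equation}\label{difference}
\partial_tw+L_{(\theta+\tilde\theta)/2}\,w=0.
\end{equation}
Hence by \eqref{e3}
\begin{equation}\label{lipschitz}
\|w(t)\|_{s-1}\leq\|w(0)\|_{s-1}\exp\Big(C\int_0^t(\|\theta\|_s+\|\tilde\theta\|_s)\,dt'\Big).
\end{equation}
For smooth solutions \eqref{e2} gives
\begin{equation}\label{tame}
\|\theta(t)\|_q\leq\|\theta(0)\|_q\exp\Big(C_q\int_0^t[\theta]_\beta\,dt'\Big),\quad q\geq0.
\end{equation}
We recall the standard local theory which results from these estimates. For a datum in $H^\infty$, Friedrichs' method yields a smooth solution on an interval depending only on the $H^s$ norm. For a datum in $H^s$, mollification and \eqref{lipschitz} yield a unique maximal solution in $C([0,T^\ast);H^s)$, and it satisfies \eqref{tame} with $q=s$. A solution can be continued, with all the Sobolev regularity of its datum, as long as $[\theta]_\beta$ stays bounded. By \eqref{scaling} the same is true backwards in time.

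\begin{Lemma}\label{lemma_lipschitz}
Every $\theta_0\in U_T$ is the center of a ball of $H^s$ which lies in $U_T$ and on which
\[
\|\Phi_T(a)\|_s\leq C,\qquad\|\Phi_T(a)-\Phi_T(b)\|_{s-1}\leq C\|a-b\|_{s-1}.
\]
\end{Lemma}

\begin{proof}
The solution $\theta$ with datum $\theta_0$ exists on some $[0,T']$, $T'>T$. Let $\tilde\theta$ be a solution with $\|\tilde\theta(0)-\theta_0\|_s\leq R\leq1$. As long as $t\leq T'$ and $[\tilde\theta-\theta]_\beta\leq1$, we have $\|\tilde\theta\|_s\leq C$ by \eqref{tame} and $\|\tilde\theta-\theta\|_0\leq CR$ by \eqref{lipschitz}. Then \eqref{bernstein} with $k=s$, $\lambda=R^{-1/s}$ gives $[\tilde\theta-\theta]_\beta\leq CR^{1-(1+\beta)/s}$, which is below $1/2$ for small $R$. So $\tilde\theta$ exists on $[0,T']$ with $\|\tilde\theta\|_s\leq C$. The second estimate now follows from \eqref{lipschitz}.
\end{proof}

Next let $f$ be real and $C^1$ in time with values in $H^\infty$, and put $e=\partial_tf+Q(f,f)$. If $f+w$ is a smooth solution, then $\partial_tw+L_fw+Q(w,w)=-e$. So \eqref{e2} and \eqref{e3} give for $q\geq0$
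\begin{equation}\label{energy}
\Big|\frac d{dt}\|w\|_q\Big|\leq C_q\big(\|f\|_{q+3}+[w]_\beta\big)\|w\|_q+\|e\|_q.
\end{equation}

\begin{Lemma}\label{lemma_high}
Let $k\geq3$ and let $f$ be a smooth solution on $[0,T']$ with $\|f\|_{k+3}\leq M$. There are $\eta_0,C>0$, depending only on $\beta,k,M,T'$, with the following property. Let $\lambda\geq1$, $t_0\in[0,T']$ and $w_0\in H^\infty$ with $\lambda^{1+\beta}N_{\lambda,k}(w_0)\leq\eta_0$. Then the solution $f+w$ with $w(t_0)=w_0$ exists on $[0,T']$, and $N_{\lambda,k}(w(t))\leq CN_{\lambda,k}(w_0)$ there.
\end{Lemma}

\begin{proof}
As long as $[w]_\beta\leq1$, the bound follows from \eqref{energy} with $q=0$ and $q=k$. By \eqref{bernstein} it implies $[w]_\beta\leq C\eta_0$, which is below $1/2$ for small $\eta_0$.
\end{proof}

We write $f^z=f(\cdot-z)$ for $z\in\R^2$. Solutions which are far apart hardly interact.

\begin{Lemma}\label{lemma_far}
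Let $\theta_1,\theta_2$ be smooth solutions on $[0,T]$. For large $|z|$ the datum $\theta_1(0)+\theta_2^z(0)$ lies in $U_T$, and its solution $\theta$ satisfies
\[
\lim_{|z|\to\infty}\ \sup_{[0,T]}\|\theta-\theta_1-\theta_2^z\|_q=0\quad\forall q\in\R.
\]
\end{Lemma}

\begin{proof}
We may assume $q\geq3$. For $f=\theta_1+\theta_2^z$ we have $e=L_{\theta_1}\theta_2^z$. If $\hat g,\hat h\in C_c^\infty(\R^2\setminus\{0\})$, then $\|L_gh^z\|_q\to0$, because all factors are Schwartz functions. By \eqref{e1} and density this holds uniformly for $g,h$ in compact subsets of $H^{q+1}$. Thus $\sup_{[0,T]}\|e\|_q\to0$. For $w=\theta-f$, \eqref{energy} gives $\|w\|_q\leq C\sup\|e\|_q$ as long as $\|w\|_q\leq1$, with $C$ independent of $z$. For large $|z|$ this bound therefore holds up to time $T$.
\end{proof}

\section{An unstable vortex}\label{section_vortex}

This section provides the solutions needed for $s<1+\beta$. The information on low frequencies serves to treat negative $s$.

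\begin{Prop}\label{prop_vortex}
There are a radial $\Theta\in C_c^\infty(\R^2)$ with $\int\Theta=0$ and constants $\nu,c_0,C_q>0$ with the following property. For every $\tau>0$ there is a smooth solution $\theta_\tau$ on $[0,\tau]$ such that
\[
\|\theta_\tau(0)-\Theta\|_q\leq C_qe^{-\nu\tau}\quad\forall q\in\R,
\]
while $D_\tau=\theta_\tau(\tau)-\Theta$ satisfies
\begin{equation}\label{low_frequency}
\int_0^{2\pi}|\hat D_\tau(\rho\cos\omega,\rho\sin\omega)|^2\,d\omega\geq c_0\rho^4,\quad0\leq\rho\leq c_0.
\end{equation}
\end{Prop}

The proof needs two lemmas. We use polar coordinates $(r,\omega)$. Let $0<r_1<r_2=1$ and let $I_j=[r_j-\delta,r_j+\delta]$ be disjoint intervals in $(0,\infty)$, with $r_1$ and $\delta$ to be chosen. Let $\mu_j$ be a probability measure with a smooth density supported in $I_j$. Define $g$ and $\Theta$ by
\[
\mu=\mu_1-\mu_2=g(r)r^2\,dr,\qquad\Theta(x)=-\int_{|x|}^\infty g(r)\,dr.
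\]
Then $\Theta\in C_c^\infty$ and $\int\Theta\,dx=-\pi\int d\mu=0$. For $n\in\mathbb Z$ let $Y_n$ be the space of complex $L^2$ functions $F(r)e^{in\omega}$ which vanish for $r\notin I_1\cup I_2$. On $Y_n$ the operator $L=L_\Theta$ is the bounded operator
\begin{equation}\label{linearized}
Lv=in\big(\Omega v-r^{-1}g\,\Lambda^{\beta-2}v\big),\qquad\Omega=r^{-1}\partial_r\Lambda^{\beta-2}\Theta.
\end{equation}
The function $\Omega$ is real and smooth for $r>0$.

\begin{Lemma}\label{lemma_solve}
Let $\re\zeta>0$ and $v\in Y_n$.
\begin{itemize}
\item[(i)] If $(\zeta+L)v$ is smooth on $\R^2$, then so is $v$.
\item[(ii)] If $v$ is smooth and $l\geq0$ is an integer, then $(\partial_t+L)w=t^le^{\zeta t}v$ has a solution $w=e^{\zeta t}\sum_mt^mv_m$ with finitely many smooth $v_m\in Y_n$.
\end{itemize}
\end{Lemma}

\begin{proof}
The operator $\Lambda^{\beta-2}$ maps compactly supported $H^q$ functions into $H^{q+2-\beta}_{loc}$, and $\zeta+in\Omega$ does not vanish. So (i) follows from \eqref{linearized} by iteration. For the same reason the second term of \eqref{linearized} is compact on $Y_n$. As $z+L$ is invertible for large $z$, the analytic Fredholm theorem shows that $(z+L)^{-1}$ is meromorphic in $\re z>0$. Put
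\[
w(t)=\operatorname{Res}_{z=\zeta}\frac{l!\,e^{zt}}{(z-\zeta)^{l+1}}(z+L)^{-1}v.
\]
This solves the equation and has the stated form. The coefficients satisfy $(\zeta+L)v_m=\delta_{ml}v-(m+1)v_{m+1}$. They are smooth by (i) and descending induction on $m$.
\end{proof}

\begin{Lemma}\label{lemma_eigen}
For suitable $r_1$ and $\delta$ there are $\zeta_0\in\mathbb C$ and a smooth $W\in Y_2$ with
\[
\re\zeta_0>0,\qquad(\zeta_0+L)W=0,\qquad\int(x_1-ix_2)^2W\,dx\neq0.
\]
\end{Lemma}

\begin{proof}
The kernel of $\Lambda^{\beta-2}$ is $c_\beta|x|^{-\beta}$ with $c_\beta>0$. So for $h=h(r)$
\[
\Lambda^{\beta-2}(ghe^{in\omega})=re^{in\omega}\int K_n(r,\rho)h(\rho)\,d\mu(\rho),
\]
where
\[
K_n(r,\rho)=\frac{c_\beta}{r\rho}\int_0^{2\pi}\frac{\cos n\omega}{|r-\rho e^{i\omega}|^\beta}\,d\omega.
\]
Applying this to $(\partial_1+i\partial_2)\Theta=ge^{i\omega}$ we find $\Omega(r)=\int K_1(r,\rho)\,d\mu(\rho)$. Hence $L(ghe^{2i\omega})=2ig(Bh)e^{2i\omega}$ with
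\[
Bh(r)=\int\big(K_1(r,\rho)h(r)-K_2(r,\rho)h(\rho)\big)\,d\mu(\rho).
\]
We look for a non-real eigenvalue of $B$ on $L^2(\mu_1)\oplus L^2(\mu_2)$.

The kernels $K_n$ are symmetric, homogeneous of degree $-2-\beta$ and continuous off the diagonal. We have
\[
|r-\rho e^{i\omega}|^2=(r-\rho)^2+4r\rho\sin^2(\omega/2)\geq4\sqrt{r\rho}\,|r-\rho|\,|\sin(\omega/2)|.
\]
Thus $|K_n|\leq C|r-\rho|^{-\beta/2}$ on compact subsets of $(0,\infty)^2$, and $B$ is bounded by Schur's test. Since $|\cos\omega-\cos2\omega|\leq C\sin^2(\omega/2)$, the difference $K_1-K_2$ extends continuously to the diagonal. Put $d(r)=(K_1-K_2)(r,r)=d(1)r^{-2-\beta}$.

The coefficients in $(1-z)^{-\beta/2}=\sum A_jz^j$ are positive and strictly decreasing, because $A_{j+1}/A_j=(j+\beta/2)/(j+1)$. For $0<r<1$ and $n=1,2$ we have
\[
K_n(r,1)=2\pi c_\beta\sum_{j\geq0}A_jA_{j+n}r^{2j+n-1}.
\]
So $K_2(r,1)$ is positive and increasing in $r$, and $d(1)\geq2\pi c_\beta(A_1-A_2)>0$. The continuous function $2K_1(r,1)-d(r)-d(1)$ tends to $-\infty$ as $r\to0$, and it equals $2K_2(r,1)+o(1)$ as $r\to1$. We choose $r_1$ to be one of its zeros. With $d_j=d(r_j)$ and $p_n=K_n(r_1,r_2)$ we then have
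\[
d_1-p_1=p_1-d_2=:d_0,\qquad p_2>0.
\]

For $h=(h_1,h_2)$ put $\bar h_j=\int h_j\,d\mu_j$ and
\[
S_jh_j(r)=\int K_1(r,\rho)\big(h_j(r)-h_j(\rho)\big)\,d\mu_j(\rho).
\]
The operator $S_j$ is self-adjoint on $L^2(\mu_j)$ and annihilates constants. Its norm may blow up as $\delta\to0$, but we will not need to estimate it. The remaining part of $B$ involves only $K_1-K_2$ on $I_j\times I_j$ and $K_1,K_2$ on $I_1\times I_2$. These kernels are continuous. Freezing them at the midpoints we get $\|B-B_0\|\to0$ as $\delta\to0$, where
\[
B_0h=\begin{pmatrix}S_1h_1-p_1h_1+d_1\bar h_1+p_2\bar h_2\\-S_2h_2+p_1h_2-d_2\bar h_2-p_2\bar h_1\end{pmatrix}.
\]
The subspace $\bar h_1=\bar h_2=0$ is invariant under $B_0$, and $B_0$ is self-adjoint on it. Its orthogonal complement consists of the pairs of constants, on which $B_0$ acts as the matrix
\[
\begin{pmatrix}d_0&p_2\\-p_2&d_0\end{pmatrix}.
\]
So $B_0$ is normal, and $z_0=d_0+ip_2$ is a simple eigenvalue with eigenvector $(1,i)$, at distance at least $p_2$ from the rest of the spectrum. On the circle $|z-z_0|=p_2/2$ the resolvent of $B_0$ has norm $2/p_2$ for every $\delta$. Hence the Riesz projections of $B$ and $B_0$ for this circle differ by $o(1)$ in norm. For small $\delta$ we obtain $Bh=zh$ with $\im z>p_2/2$ and $h=(1,i)+o(1)$.

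Take $W=ghe^{2i\omega}$ and $\zeta_0=-2iz$. Then $\re\zeta_0>0$ and $(\zeta_0+L)W=0$, and $W$ is smooth by Lemma \ref{lemma_solve}. Finally
\[
\int(x_1-ix_2)^2W\,dx=2\pi\int rh\,d\mu=2\pi(r_1-i)+o(1)\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_vortex}]
Let $\nu=\re\zeta_0$. For $j\geq1$ let $\mathcal E_j$ be the span of the functions $t^le^{\zeta t}v$ with $\re\zeta=j\nu$ and $v$ a smooth element of some $Y_n$. These spaces are invariant under complex conjugation. Since $Q$ commutes with rotations and $Q(f,h)$ is supported in the support of $h$, we have $Q(\mathcal E_j,\mathcal E_m)\subseteq\mathcal E_{j+m}$. Start with $w_1=\re(e^{\zeta_0t}W)$. Lemma \ref{lemma_solve} gives inductively, after taking real parts, real $w_j\in\mathcal E_j$ with
\[
(\partial_t+L)w_j=-\sum_{m=1}^{j-1}Q(w_m,w_{j-m}).
\]
For $f=\Theta+w_1+\dots+w_J$ the error $e=\partial_tf+Q(f,f)$ lies in $\mathcal E_{J+1}+\dots+\mathcal E_{2J}$. So $\|e(t)\|_3\leq C_Je^{J\nu t}$ for $t\leq0$.

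Let $\theta=f+w$ be a smooth solution. While $t\leq0$, $\|f-\Theta\|_6\leq1$ and $\|w\|_3\leq1$, \eqref{energy} gives
\[
\frac d{dt}\|w\|_3\leq C_\ast\|w\|_3+C_Je^{J\nu t}
\]
with $C_\ast$ independent of $J$. Fix $J\geq2$ with $J\nu\geq C_\ast+1$. Let $t_0<0$ be such that $\|f-\Theta\|_6\leq1$ and $C_Je^{J\nu t}\leq1/2$ for $t\leq t_0$. Take the solution with $w(t_0-\tau)=0$. By Gronwall's inequality it exists on $[t_0-\tau,t_0]$ and satisfies $\|w(t)\|_3\leq C_Je^{J\nu t}$. Therefore
\begin{equation}\label{first_order}
\|\theta(t)-\Theta-w_1(t)\|_3\leq Ce^{3\nu t/2}
\end{equation}
with $C$ independent of $t_0$ and $\tau$. We put $\theta_\tau(t)=\theta(t+t_0-\tau)$. As $\theta_\tau(0)=f(t_0-\tau)$, the first claim holds.

The function $\theta_\tau(0)$ is supported in $|x|\leq2$. The field $\V\Theta$ is tangent to circles, and $\|\V(\theta(t)-\Theta)\|_{L^\infty}\leq Ce^{\nu t}$ is integrable at $-\infty$. So $D_\tau$ is supported in a disc independent of $t_0$ and $\tau$. Now \eqref{first_order} gives
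\[
m_\tau:=\int(x_1-ix_2)^2D_\tau\,dx=\frac12e^{\zeta_0t_0}\int(x_1-ix_2)^2W\,dx+O(e^{3\nu t_0/2}).
\]
We fix $t_0$ so negative that $\inf_\tau|m_\tau|>0$. The third derivatives of $\hat D_\tau$ are bounded uniformly in $\tau$, so Taylor's formula yields
\[
\int_0^{2\pi}\hat D_\tau(\rho\cos\omega,\rho\sin\omega)e^{-2i\omega}\,d\omega=-\frac18m_\tau\rho^2+O(\rho^3).
\]
By Cauchy--Schwarz this implies \eqref{low_frequency}.
\end{proof}

\section{Non-uniform dependence}\label{section_nonuniform}

Every ball of $U_T$ contains a smaller ball whose center is smooth and nonzero. For $s>1+\beta$ this follows from Lemma \ref{lemma_lipschitz} and density, and for $s\leq1+\beta$ from the same lemma applied in $H^3$. So it is enough to treat such centers.

\begin{Prop}\label{prop_nonuniform}
Let $s\in\R$, $R>0$ and $0\neq\theta_0\in U_T\cap H^\infty$. For all large $\lambda$ there are $a_\lambda,b_\lambda\in U_T\cap H^\infty$, at $H^s$ distance less than $R$ from $\theta_0$, such that
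\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\lambda^{s-s'}\|\Phi_T(a_\lambda)-\Phi_T(b_\lambda)\|_{s'}>0\quad\forall s'\leq s
\end{equation}
and $\|a_\lambda-b_\lambda\|_q=O(\lambda^{-N})$ for every $q$. Here $N=1$ if $s\geq1+\beta$, and $N$ is arbitrary if $s<1+\beta$.
\end{Prop}

\begin{proof}[Proof for $s\geq1+\beta$]
Let $\bar\theta$ be the solution with datum $\theta_0$. It exists on some $[0,T']$, $T'>T$, and $\bar u=\V\bar\theta$ is bounded in $C^1([0,T']\times\R^2)$. Since the $L^2$ norm of $\bar\theta$ is conserved, some component $\bar u_j(T)$ is not identically zero. It is continuous and vanishes at infinity. So with $\chi(x)=e^{-|x|^2}$ we have
\[
F:=\chi\,(e^{-i\bar u_j(T)}-1)\neq0.
\]
Let $k=s+3$ and let $\eta>0$ be small and independent of $\lambda$. As $s\geq1+\beta$, Lemma \ref{lemma_high} gives a solution $\bar\theta+w$ on $[0,T']$ with
\[
w(T)=\eta\lambda^{-s}\chi\cos(\lambda x_j),\qquad N_{\lambda,k}(w(t))\leq C\eta\lambda^{-s}.
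\]
By \eqref{bernstein}
\begin{equation}\label{w_bounds}
\|w\|_q\leq C\eta\lambda^{q-s}\quad(0\leq q\leq k),\qquad[w]_\beta\leq C,\qquad[w]_{\beta-1}\leq C\lambda^{-1}.
\end{equation}
We define
\[
\varepsilon=\frac1{\lambda T},\qquad a_\lambda=\theta_0+w(0),\qquad b_\lambda=a_\lambda+\varepsilon\theta_0.
\]
For small $\eta$ and large $\lambda$ both lie within $R$ of $\theta_0$, and $\|a_\lambda-b_\lambda\|_q=O(\lambda^{-1})$.

We first compute $w(T+1/\lambda)$. Remainders in identities between functions are measured in $L^2$. By \eqref{w_bounds} we have $\|Q(w,w)\|_0\leq[w]_{\beta-1}\|w\|_1\leq C\lambda^{-s}$. Splitting $\V w$ at frequency one and using $\beta-1\leq\beta/2$ we get $\|Q(w,\bar\theta)\|_0\leq C\|w\|_{\beta/2}\leq C\lambda^{\beta/2-s}$. Since $\beta<2$, it follows that
\[
(\partial_t+\bar u\cdot\nabla)w=o(\lambda^{1-s}).
\]
Compare $w$ with $\eta\lambda^{-s}\re\psi$, where $\psi=\chi e^{i\lambda\phi}$ and $\phi=x_j-(t-T)\bar u_j(T,x)$. We have $(\partial_t+\bar u\cdot\nabla)\phi=O(|t-T|)$ uniformly in $x$. So $(\partial_t+\bar u\cdot\nabla)\psi$ is bounded in $L^2$ for $T\leq t\leq T+1/\lambda$. The two functions agree at time $T$, and $\bar u$ is divergence free. Integrating over this time interval we obtain
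\begin{equation}\label{short_time}
w(T+1/\lambda)-w(T)=\eta\lambda^{-s}\re(Fe^{i\lambda x_j})+o(\lambda^{-s}).
\end{equation}

Now we use the homogeneity \eqref{homogeneity}. Write $f_\varepsilon(t)=(1+\varepsilon)f((1+\varepsilon)t)$. The solution with datum $(1+\varepsilon)a_\lambda$ is $\bar\theta_\varepsilon+w_\varepsilon$. The solutions $\bar\theta_\varepsilon$ are bounded in $H^{k+3}$ on $[0,T]$, uniformly for large $\lambda$. So for small $\eta$ Lemma \ref{lemma_high} shows that $b_\lambda\in U_T$, with solution $\bar\theta_\varepsilon+\tilde w$, where $\tilde w(0)=w(0)$ and $\tilde w$ satisfies \eqref{w_bounds}. Both solutions are bounded in $[\cdot]_\beta+\|\cdot\|_{1+\beta}$. Hence \eqref{difference} and \eqref{e4} give
\[
\|\tilde w(T)-w_\varepsilon(T)\|_0\leq C\varepsilon\|w(0)\|_0=o(\lambda^{-s}).
\]
Since $w_\varepsilon(T)=(1+\varepsilon)w(T+1/\lambda)$, we conclude from \eqref{short_time} that
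\[
\Phi_T(b_\lambda)-\Phi_T(a_\lambda)=\big(\bar\theta_\varepsilon(T)-\bar\theta(T)\big)+\eta\lambda^{-s}\re(Fe^{i\lambda x_j})+o(\lambda^{-s}).
\]
The first term is bounded in $H^{s+1}$. So the Fourier transform of the left hand side has $L^2$ norm $\eta\lambda^{-s}(\|F\|_0/2+o(1))$ on the disc $|\xi-\lambda e_j|\leq\lambda/2$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof for $s<1+\beta$]
Take $\Theta$, $\theta_\tau$ and $D_\tau$ from Proposition \ref{prop_vortex}. For $q\in\R$ and $\lambda\geq1$ put
\[
n_q=\lambda^{-4}\Big(\int_{|\xi|\leq\lambda}\langle\xi\rangle^{2q}|\xi|^4\,d\xi\Big)^{1/2}.
\]
With positive constants depending on $q$ we have
\begin{equation}\label{nq}
c\lambda^{q-1}\leq n_q\leq C\lambda^{\max(q,0)-1},\qquad n_s\leq(2\lambda)^{s-s'}n_{s'}\quad(s'\leq s).
\end{equation}
We claim that, uniformly in $\lambda$ and $\tau$,
\begin{equation}\label{dilation}
\|\Theta(\lambda\,\cdot)\|_q\leq Cn_q,\qquad\|D_\tau(\lambda\,\cdot)\|_q\geq cn_q.
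\end{equation}
Indeed $\|f(\lambda\,\cdot)\|_q^2=\lambda^{-4}\int\langle\xi\rangle^{2q}|\hat f(\xi/\lambda)|^2\,d\xi$. As $\Theta$ is radial with mean zero, $|\hat\Theta(\xi)|\leq C|\xi|^2$, which takes care of $|\xi|\leq\lambda$. As $\hat\Theta$ decays rapidly, the region $|\xi|>\lambda$ contributes at most $C\lambda^{2q-2}$. For $D_\tau$ we apply \eqref{low_frequency} on $|\xi|\leq c_0\lambda$ and substitute $\xi=c_0\xi'$.

Now we apply \eqref{scaling} with
\[
\gamma=\eta\lambda^\beta/n_s,\qquad\tau=\gamma T,
\]
where $\eta>0$ is small and fixed. By \eqref{nq} we have $\gamma\geq c\lambda^\kappa$ with $\kappa=1+\beta-\max(s,0)>0$. We get two smooth solutions on $[0,T]$ with data
\[
a'=\eta n_s^{-1}\Theta(\lambda\,\cdot),\qquad b'=\eta n_s^{-1}\theta_\tau(0,\lambda\,\cdot),
\]
the first of which is stationary. By \eqref{dilation} we can arrange $\|a'\|_s\leq R/2$. For every $q\geq0$
\[
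\|a'-b'\|_q\leq C\lambda^{q-s}e^{-\nu\gamma T},
\]
which decays faster than any power of $\lambda$. On the other hand \eqref{dilation} and \eqref{nq} give
\[
\|\Phi_T(a')-\Phi_T(b')\|_{s'}=\eta n_s^{-1}\|D_\tau(\lambda\,\cdot)\|_{s'}\geq c\,\frac{n_{s'}}{n_s}\geq c\lambda^{s'-s}.
\]
We take $a_\lambda=\theta_0+(a')^z$ and $b_\lambda=\theta_0+(b')^z$. Here $z=z(\lambda)$ is so large that Lemma \ref{lemma_far} applies to both data, with errors at most $e^{-\lambda}$ in $H^s$. All claims follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{nonuniform} and \ref{holder}]
Theorem \ref{nonuniform} is the case $s'=s$ of Proposition \ref{prop_nonuniform}. Part (i) of Theorem \ref{holder} follows from Lemma \ref{lemma_lipschitz} and $\|f\|_{s-\alpha}\leq\|f\|_{s-1}^\alpha\|f\|_s^{1-\alpha}$. For part (ii), Proposition \ref{prop_nonuniform} gives
\[
\frac{\|\Phi_T(a_\lambda)-\Phi_T(b_\lambda)\|_{s'}}{\|a_\lambda-b_\lambda\|_s^\alpha}\geq c\lambda^{s'-s+N\alpha}.
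\]
The exponent is positive for $N=1$ if $\alpha>s-s'$, and for large $N$ if $s<1+\beta$.
\end{proof}

\section{The Lagrangian solution map}\label{section_lagrangian}

Here $1<\beta<2$, $s>1+\beta$ and $\sigma=s+1-\beta>2$. For $q>2$ the flow of a field $u\in C([0,T];H^q)$ satisfies $\varphi-\id\in C^1([0,T];H^q)$ -- see \cite{inci_wp}. So $E_T$ takes values in $H^\sigma$.

A wave of frequency $\lambda$ on the zero background moves the particles steadily. We will see that a background of size $\lambda^{1-\beta}$ makes the wave oscillate once during $[0,T]$, so that this displacement cancels.

\begin{proof}[Proof of Theorem \ref{lagrangian}]
We first work near the datum $0$. Remainders are again measured in $L^2$, uniformly on $[0,T]$. Choose a radial $G\in C_c^\infty$ with $\partial_1G(x_\ast)=2\pi/T$ at $x_\ast=(1,0)$. For $j\in\{0,1\}$ put $\varepsilon=j\lambda^{1-\beta}$. Let $\bar\varphi$ be the flow of the stationary solution $\varepsilon G$, and let $X(t)=\bar\varphi(t,x_\ast)$. Then $\|\bar\varphi-\id\|_{C^1}\leq C\varepsilon$, and $\bar\varphi-\id$ is bounded in $H^{\sigma+1}$.

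Let $\ell=\lambda^{(\beta-3)/2}$, so that $\ell\to0$, $\lambda\ell\to\infty$ and $\varepsilon\lambda\ell\to0$. Fix $\chi$ with $\hat\chi\in C_c^\infty$ and $\|\chi\|_0=1$, and put
\[
P(y)=\ell^{-1}\chi(y/\ell)e^{i\lambda y_2},\qquad\psi(t,x)=e^{2\pi ijt/T}P(x-X(t)).
\]
The support of $\hat P$ lies within $o(\lambda)$ of $\lambda e_2$. We have
\begin{equation}\label{packet}
\V P=-i\lambda^{\beta-1}Pe_1+o(\lambda^{\beta-1}),\quad\||y|P\|_0\leq C\ell,\quad\||y|\nabla P\|_0\leq C\lambda\ell.
\end{equation}
Consider
\[
(\partial_t+L_{\varepsilon G})\psi=\frac{2\pi ij}T\psi+\varepsilon\big(\V G(x)-\V G(X)\big)\cdot\nabla\psi+\varepsilon\V\psi\cdot\nabla G.
\]
By \eqref{packet} the second term is $O(\varepsilon\lambda\ell)$, and the third is $-ij\,\partial_1G(x_\ast)\psi+o(1)$. So the sum is $o(1)$.

For fixed $\eta>0$ we take the two data
\[
a_j=j\lambda^{1-\beta}G+\eta\lambda^{-s}\re P(\cdot-x_\ast).
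\]
They satisfy $\|a_j\|_s\leq\eta+o(1)$ and $\|a_1-a_0\|_s\to0$. For large $\lambda$, Lemma \ref{lemma_high} with $k=s+3$ shows that $a_j\in U_T$, with solution $\varepsilon G+w$ and $N_{\lambda,k}(w)\leq C\lambda^{-s}$. By \eqref{bernstein} its velocity $u$ satisfies $\|\nabla u\|_{L^\infty}\to0$, and $\|Q(w,w)\|_0\leq C\lambda^{1+\beta-2s}=o(\lambda^{-s})$.

Thus $v=w-\eta\lambda^{-s}\re\psi$ satisfies $(\partial_t+L_{\varepsilon G})v=o(\lambda^{-s})$ and $v(0)=0$. By \eqref{e3} we get $\|v\|_0=o(\lambda^{-s})$. Since $\|v\|_1=O(\lambda^{1-s})$, we have $\|\V v\|_0\leq\|v\|_0^{2-\beta}\|v\|_1^{\beta-1}=o(\lambda^{-\sigma})$. Therefore
\[
\V w=\eta\lambda^{-\sigma}(\im\psi)e_1+o(\lambda^{-\sigma}).
\]
The flow $\varphi$ of $u$ satisfies
\[
\partial_t(\varphi-\bar\varphi)=(u\circ\varphi-u\circ\bar\varphi)+(\V w)\circ\bar\varphi.
\]
As $\bar\varphi$ preserves area, Gronwall's inequality gives $\|\varphi-\bar\varphi\|_0=O(\lambda^{-\sigma})$. So the first term on the right is $o(\lambda^{-\sigma})$. For the second write $\bar\varphi(t,x_\ast+y)-X(t)=y+Z(y)$, where $Z(0)=0$ and $|dZ|\leq C\varepsilon$. The maps $y\mapsto y+\kappa Z(y)$, $0\leq\kappa\leq1$, are uniformly bi-Lipschitz and fix $0$. Integrating in $\kappa$ we get
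\[
\|P(y+Z(y))-P(y)\|_0\leq C\varepsilon\||y|\nabla P\|_0=o(1).
\]
Altogether
\[
\varphi(T)-\bar\varphi(T)=\eta\lambda^{-\sigma}\im\Big(P(\cdot-x_\ast)\int_0^Te^{2\pi ijt/T}dt\Big)e_1+o(\lambda^{-\sigma}).
\]
The integral is $T$ for $j=0$ and $0$ for $j=1$. On the support of $\hat P$ the Fourier transform of $\bar\varphi(T)-\id$ has $L^2$ norm $O(\lambda^{-\sigma-1})$. Restricting to this set we obtain
\begin{equation}\label{flow_gap}
\liminf_{\lambda\to\infty}\|E_T(a_0)-E_T(a_1)\|_\sigma\geq\eta T/2.
\end{equation}

Finally let $\theta_0\in U_T\cap H^\infty$, $R>0$ and $\eta=R/2$. Fix a large $\lambda$ and let $|z|\to\infty$. The velocity of the solution with datum $\theta_0$ vanishes at infinity, uniformly on $[0,T]$. So by Lemma \ref{lemma_far} the velocities for the data $a_j+\theta_0^{-z}$ are uniformly bounded and converge locally uniformly to the velocity for $a_j$, which is Lipschitz. Hence $E_T(a_j+\theta_0^{-z})\to E_T(a_j)$ locally uniformly. The norm of $H^\sigma$ is lower semicontinuous under this convergence, and $E_T$ commutes with translations. By \eqref{flow_gap} we can therefore choose $z=z(\lambda)$ with
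\[
\|E_T(\theta_0+a_0^z)-E_T(\theta_0+a_1^z)\|_\sigma\geq\eta T/4.
\]
These two data lie within $R$ of $\theta_0$, and their distance tends to zero as $\lambda\to\infty$. Since smooth data are dense in $U_T$, the theorem follows.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop_energy}}\label{section_appendix}

For frequencies $\xi_1,\xi_2,\xi_3\in\R^2$ with $\xi_1+\xi_2+\xi_3=0$ put
\[
p_j=|\xi_j|^{\beta-2},\qquad m_j=\langle\xi_j\rangle^{2q},\qquad A=\xi_1^\perp\cdot\xi_2.
\]
The quantity $A$ changes sign when any two of the three frequencies are exchanged, and $|A|\leq|\xi_1||\xi_2|$. For real $f,g,h$
\[
\langle Q(f,g),h\rangle_{H^q}=-\frac1{2\pi}\iint Ap_1m_3\,\hat f(\xi_1)\hat g(\xi_2)\hat h(\xi_3)\,d\xi_1d\xi_2.
\]

\begin{proof}[Proof of Proposition \ref{prop_energy}]
Let $\xi_-$ be the shorter and $\xi_+$ the longer of $\xi_1,\xi_2$. As $\beta<2$, we have $\langle\xi_3\rangle^{s-1}|A|p_1\leq C|\xi_-|^{\beta-1}\langle\xi_+\rangle^s$. Young's inequality and $[f]_{\beta-1}\leq C\|f\|_s$ give \eqref{e1}.

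The symbol of $\langle L_fw,w\rangle_{H^q}$ is $A(p_1-p_2)m_3$. Symmetrizing in $\xi_2,\xi_3$ we may replace it by $S/2$, where
\[
S=A\big(p_1(m_3-m_2)+p_3m_2-p_2m_3\big).
\]
Symmetrizing the symbol of $\langle Q(w,w),w\rangle_{H^q}$ in all three variables we get $\tilde S/6$, where
\[
\tilde S=S+Am_1(p_2-p_3).
\]

Suppose first that $\xi_1$ is the shortest of the three frequencies. Then $|\xi_2|/|\xi_3|\in[1/2,2]$ and $\big||\xi_2|-|\xi_3|\big|\leq|\xi_1|$. By the mean value theorem
\[
|m_3-m_2|\leq Cm_2\frac{|\xi_1|}{|\xi_2|},\qquad|p_3-p_2|\leq Cp_2\frac{|\xi_1|}{|\xi_2|}.
\]
Since $p_2,p_3\leq p_1$ and $m_1\leq m_2$, this gives
\[
|S|+|\tilde S|\leq C|\xi_1|^\beta\langle\xi_2\rangle^q\langle\xi_3\rangle^q.
\]
As $\tilde S$ is symmetric, \eqref{e2} follows from Young's inequality. In the same way this region contributes at most $C[f]_\beta\|w\|_q^2$ to $\langle L_fw,w\rangle_{H^q}$, and $[f]_\beta\leq C\|f\|_s$.

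By the symmetry of $S$ it remains to treat the region where $\xi_2$ is the shortest. There $|\xi_1|$ and $|\xi_3|$ are comparable, and
\[
|S|\leq4|A|p_2m_3\leq C|\xi_2|^{\beta-1}\langle\xi_1\rangle^{q+1}\langle\xi_3\rangle^q.
\]
By Cauchy--Schwarz in $(\xi_1,\xi_2)$ the contribution of this region is at most
\[
C\|w\|_q^2\Big(\int I(\xi_1)\langle\xi_1\rangle^{2q+2}|\hat f(\xi_1)|^2\,d\xi_1\Big)^{1/2},\quad I(\xi_1)=\int_{|\xi_2|\leq|\xi_1|}\frac{|\xi_2|^{2\beta-2}}{\langle\xi_2\rangle^{2q}}\,d\xi_2.
\]
For $q=0$ we have $I(\xi_1)=C|\xi_1|^{2\beta}$, which proves \eqref{e4}. Since $0<\beta<s-1$, the function $|\xi|^{2\beta-2}\langle\xi\rangle^{2-2s}$ is integrable. So $I(\xi_1)\leq C\langle\xi_1\rangle^{2(s-1-q)}$ for $q\leq s-1$, which proves \eqref{e3}.
\end{proof}

\end{document}
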